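\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Constant flux in the inverse-cascade regime of two-dimensional magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the forced two-dimensional magnetohydrodynamic (2D MHD) equations sustain a constant inverse flux of the mean-square magnetic potential across an arbitrarily wide range of scales. We make no closure approximation and no assumption about anomalous dissipation. Our main theorem concerns hyperdissipation of order $\alpha>3$, friction, and a cosine forcing whose amplitude lies in an explicit window. Every solution either relaxes to the laminar state or carries such a flux, and the second alternative holds for an open, dense set of initial data. For steady forcing, the ratio of the flux to the injection rate is bounded below uniformly in the scale separation; for a drifting forcing pattern it can be made arbitrarily close to one. We obtain the threshold of this regime and its third-order law. For every $\alpha\ge1$ we construct exact frictionless solutions with an almost complete inverse flux. We also show that the power-law spectra measured in earlier simulations cannot, by themselves, carry a constant flux as the scale separation diverges.
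\end{abstract}

\maketitle

\section{Introduction}

A turbulent cascade is characterized by a spectrum, which shows where a conserved quantity resides, and by a flux, which shows where it goes. In a three-dimensional fluid the energy flux is directed towards small scales and is independent of the wave number $k$ in the inertial range~\cite{frisch}. A two-dimensional fluid also conserves enstrophy, and its energy flux is directed towards large scales~\cite{fjortoft,kraichnan}.

In 2D MHD the quantity that moves to large scales is the mean square of the magnetic potential $\psi$. This inverse cascade was predicted from equilibrium statistical mechanics~\cite{fyfe} and from a closure~\cite{pouquet}, and it has been seen in many direct numerical simulations (DNSs)~\cite{biskamp,celani,bp,sba,ab}. Dimensional analysis, based on a constant flux $\epsilon$, gives the magnetic-energy spectrum $E^b(k)\sim\epsilon^{2/3}k^{-1/3}$. Banerjee and Pandit~\cite{bp} find this exponent in two DNSs. Their fluid-energy spectrum is $E^u(k)\sim k^0$ in a run with friction and hyperviscosity (R1), and $E^u(k)\sim k^{1/3}$ in a run with neither (R2).

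The constant flux on which this phenomenology rests has not, to our knowledge, been derived from the MHD equations. Closures and formal multiple-scale expansions show that small-scale magnetic fields act as a negative eddy diffusivity~\cite{pouquet,welter,bcp}, and quasi-linear theory describes how small scales feed a condensate in related fluid models~\cite{frishman}. Rigorous flux laws are known for the 2D Navier-Stokes and surface quasi-geostrophic equations~\cite{bczpw,dudley,llw}, but they rest on hypotheses about where the invariants are dissipated; Ref.~\cite{llw} lists the verification of these hypotheses as an open problem.

We study the equations of Ref.~\cite{bp}, forced at a large wave number $k_{\rm inj}=N$. Our principal result, Theorem~\ref{thm:main}, holds for dissipation of order $\alpha>3$ and a specified friction. It states that, in a window of forcing amplitudes and for generic initial data, the inverse flux $\Pi(K)$ across the wave number $K$ obeys
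\[
\frac{1}{1+C(K^{-2}+X^{-1})}\le\frac{\Pi(K)}{\epsilon}\le1,\qquad 1\le K<N .
\]
Here $\epsilon$ is the injection rate, $C$ is independent of $N$, and $X$ equals $1$ for steady forcing and grows without bound with the drift speed of the forcing pattern. Theorem~\ref{thm:wave} gives particular solutions with $\Pi(K)\simeq\epsilon$ for all $\alpha\ge1$, including the values used in R1 and R2. Proposition~\ref{prop:spec} restricts, at any Reynolds number, the spectral exponents that are compatible with a constant flux.

As in Ref.~\cite{linkmann}, we do not take the word cascade to imply locality. In our two theorems the transfer goes directly from the forcing scale to the box scale. Strong turbulence at the forcing scale is outside their scope.

Section~\ref{sec:model} defines the model and develops a two-scale decomposition with controlled errors. Our three results are stated and proved in Sec.~\ref{sec:results}. We compare them with earlier work in Sec.~\ref{sec:concl}.

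\section{Model and methods}
\label{sec:model}

On a periodic square of side $2\pi$ we consider
\begin{equation}
\begin{aligned}
\partial_t\omega+u\cdot\nabla\omega+\mu^\omega\omega&=-\nu(-\nabla^2)^\alpha\omega+b\cdot\nabla j+f^\omega,\\
\partial_t\psi+u\cdot\nabla\psi+\mu^\psi\psi&=-\eta(-\nabla^2)^\alpha\psi+f^\psi,
\end{aligned}
\label{eq:mhd}
\end{equation}
where $u=\nabla^\perp\phi$, $b=\nabla^\perp\psi$, $\nabla^\perp=\hat z\times\nabla$, $\omega=\nabla^2\phi$, and $j=\nabla^2\psi$. All fields have zero mean. The forces are bounded and act only at $|k|=N$, an integer. We choose the unit of time so that $\eta=1$; then $\nu>0$ is the magnetic Prandtl number. For $\alpha\ge1$, finite-energy data give unique global solutions, which are smooth and bounded for $t\ge1$~\cite{temam}.

We write $\langle\cdot\rangle$ for the spatial average, $\|\cdot\|_p$ for the associated $L^p$ norm, $\|\cdot\|=\|\cdot\|_2$, $\hat g_k$ for Fourier coefficients, and $g_{\le K}$ for the part of $g$ with $|k|\le K$. An overbar is the long-time average, taken with any fixed generalized (Banach) limit. The injection rate and the inverse flux of $\langle\psi^2\rangle/2$ are $\epsilon=\overline{\langle f^\psi\psi\rangle}$ and $\Pi(K)=-\overline{\langle\psi_{\le K}\,u\cdot\nabla\psi\rangle}$. The equation for $\psi$ gives
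\begin{equation}
\Pi(K)=\sum_{|k|\le K}(\mu^\psi+|k|^{2\alpha})\overline{|\hat\psi_k|^2}\quad(K<N),
\qquad
\epsilon=\sum_{k}(\mu^\psi+|k|^{2\alpha})\overline{|\hat\psi_k|^2}.
\label{eq:flux}
\end{equation}
We also use $S_3(l)=\overline{\langle\delta u_\parallel(\delta\psi)^2\rangle}$, averaged over the directions of a separation of length $l$.

In the rest of this section and in Sec.~\ref{sec:flux} we take $\alpha>3$, $f^\omega=0$, and
\begin{equation}
\begin{gathered}
f^\psi=FN^{3\alpha-1}(\cos\vartheta_1+\cos\vartheta_2),\qquad
\vartheta_r=Nx_r-\Omega N^{2\alpha}t,\qquad \Omega^2\le\nu,\\
\mu^\psi=\mu\ge0,\qquad \mu^\omega=L^{2\alpha},\qquad L=N^\sigma,\qquad \frac1{\alpha-2}<\sigma<1 .
\end{gathered}
\label{eq:family}
\end{equation}
The numbers $\alpha,\sigma,\mu,\nu,\Omega$, and $F>0$ are fixed as $N\to\infty$. Both frictions are then negligible at the forcing scale. The forcing is steady if $\Omega=0$ and drifts rigidly otherwise. We define
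\begin{equation}
\beta_*^4=(1+\Omega^2)(\nu^2+\Omega^2),\qquad
\lambda=\frac{\nu F^2}{2\beta_*^4},\qquad
X=\frac{\nu\beta_*^2}{\nu^2+\Omega^2}.
\end{equation}
We shall find that $-\lambda$ is the eddy diffusivity of a weak large-scale potential $\theta$. At finite amplitude the eddy flux is
\begin{equation}
\Gamma(\nabla\theta)=\lambda\big(\theta_x w(\theta_x),\,\theta_y w(\theta_y)\big),\qquad
w(\beta)=\frac{\beta_*^4}{|(1-i\Omega)(\nu-i\Omega)+\beta^2|^2}.
\end{equation}
The denominator of $w$ is $\beta_*^4+2(\nu-\Omega^2)\beta^2+\beta^4$, and $0\le\nu-\Omega^2\le\beta_*^2$, so
\begin{equation}
(1+\beta^2/\beta_*^2)^{-2}\le w(\beta)\le(1+\beta^4/\beta_*^4)^{-1}.
\label{eq:w}
\end{equation}

Let $M=N^{2\alpha}$ and $S=M/N$. We measure the fields in units of $S$, and $\epsilon$, $\Pi$, $S_3$ in units of $S^2$, which preserves Eq.~(\ref{eq:flux}). Then $Y=(u,b)$ satisfies
\begin{equation}
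\partial_tY+S\cB(Y,Y)+\cD Y=(0,\nabla^\perp f),\qquad f=FN^\alpha(\cos\vartheta_1+\cos\vartheta_2).
\label{eq:Y}
\end{equation}
The operator $\cD$ multiplies $\hat u_k$ by $L^{2\alpha}+\nu|k|^{2\alpha}$ and $\hat b_k$ by $\mu+|k|^{2\alpha}$. With $\mathbb P$ the projector onto solenoidal fields,
\[
2\cB(Y,Y')=\big(\mathbb P\nabla\cdot(u\otimes u'+u'\otimes u-b\otimes b'-b'\otimes b),\;
\nabla^\perp\nabla\cdot(u\psi'+u'\psi)\big).
\]
Put $\gamma_\psi=1+\mu/M-i\Omega$ and $\gamma_u=\nu+\mu^\omega/M-i\Omega$. The laminar solution $Y_L$ has $u=0$ and $\psi=N^{-\alpha}\re\sum_r(F/\gamma_\psi)e^{i\vartheta_r}$. It satisfies $\cB(Y_L,Y_L)=0$, because $j=-N^2\psi$.

The coefficient $S$ diverges with $N$, so the nonlinearity cannot be treated as a perturbation. Our method is to subtract the small-scale response to the instantaneous large-scale field, while keeping the full nonlinearity of the remainder, which drops out of both quadratic balances. Fix
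\[
R_0=2F+2\lambda\beta_*+1,\qquad m=N^\tau,\qquad \frac1{\alpha-1}<\tau<\min(\sigma,\tfrac12).
\]
With these choices,
\begin{equation}
m^2/N,\quad Nm^{1-\alpha},\quad NL^{2-\alpha},\quad m^3L^{-\alpha},\quad m^3N^{1-\alpha},\quad m^{\alpha+1}/S
\label{eq:small}
\end{equation}
are all negative powers of $N$. In this section $N$ is large, and $c>0$ and the constants implied by $\lesssim$ may depend on every parameter except $N$.

Let $A=\psi_{\le m}$, $B=\nabla^\perp A$, and $Y_B=(0,B)$, and suppose that $\|B\|\le2R_0$. By the Cauchy-Schwarz inequality,
\begin{equation}
\textstyle\sum_k|k|^n|\hat B_k|\lesssim m^{n+1}\|B\|,\qquad n=0,1,2.
\label{eq:bern}
\end{equation}
Let $e_1,e_2$ be the coordinate vectors and let $P_r$ project onto the band $|k-Ne_r|\le N/4$. We define complex solenoidal fields $Z_r$ in this band by
\begin{equation}
\cL_rZ_r\equiv(\cD-i\Omega M)Z_r+2SP_r\cB(Y_B,Z_r)=(0,FN^\alpha\nabla^\perp e^{iNx_r}),
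\label{eq:Z}
\end{equation}
and set $Z=\re\sum_re^{-i\Omega Mt}Z_r$. If $B=0$, then $Z=Y_L$. We write the stream function and the potential of $Z_r$ as $N^{-\alpha}q_re^{iNx_r}$ and $N^{-\alpha}p_re^{iNx_r}$. For a uniform $B$ these envelopes would be
\begin{equation}
q_r^0=\frac{iF\beta_r}{\gamma_\psi\gamma_u+\beta_r^2},\qquad
p_r^0=\frac{F\gamma_u}{\gamma_\psi\gamma_u+\beta_r^2},\qquad \beta_r=B\cdot e_r,
\end{equation}
which are bounded, Lipschitz functions of $\beta_r$, uniformly in $N$.

\begin{lemma}\label{lem:Z}
Equation (\ref{eq:Z}) has a unique solution, with the following properties.

(a) $\|Z_r\|\lesssim N^{1-\alpha}$, $\;\|Z-Y_L\|\lesssim N^{1-\alpha}\|B\|$, and $\|\partial_tZ_r\|\lesssim N^{1-\alpha}\|\partial_tB\|_\infty$.

(b) The part of $Z_r$ with $|k-Ne_r|\ge N/8$ has norm $\lesssim\exp(-cN/m^2)$.

(c) $\|(q_r,p_r)-(q_r^0,p_r^0)\|+N^{-1}\|\nabla(q_r,p_r)\|\lesssim(m^2/N)\|B\|$.
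\end{lemma}

\begin{proof}
For $Y'=(u',b')$ we have
\[
2\cB(Y_B,Y')=\big(-\mathbb P[B\cdot\nabla b'+b'\cdot\nabla B],\;u'\cdot\nabla B-B\cdot\nabla u'\big).
\]
The two terms with $B\cdot\nabla$ form a skew-adjoint operator. The others have norm $\lesssim\|\nabla B\|_\infty\lesssim m^2$. On the band $\cD\ge cM$, whereas $Sm^2\ll M$. Hence $\re(\cL_rY',Y')\ge cM\|Y'\|^2$, so $\cL_r$ is invertible and $\|\cL_r^{-1}\|\lesssim1/M$. This gives the first bound in (a). Let $Z_r^L$ be the solution for $B=0$. The other two bounds follow from
\[
\cL_r(Z_r-Z_r^L)=-2SP_r\cB(Y_B,Z_r^L),\qquad
\cL_r\partial_tZ_r=-2SP_r\cB(\partial_tY_B,Z_r),
\]
together with $\|Z_r^L\|_\infty\lesssim N^{1-\alpha}$ and $S\|P_r\cB(Y,Y')\|\lesssim M\|\,|Y||Y'|\,\|$.

For (b) we use the Combes-Thomas argument~\cite{ct}. Conjugate $\cL_r$ by the multiplier $W=\exp(a|k-Ne_r|)$, with $a=c'/m^2$. The matrix element of $SP_r\cB(Y_B,\cdot)$ between $k'$ and $k$ is $\lesssim M|\hat B_{k-k'}|$, and its relative change is at most $2a|k-k'|$. By Eq.~(\ref{eq:bern}), $\cL_r$ changes by an operator of norm $\lesssim c'M$, so it stays coercive if $c'$ is small. Since $W=1$ on the forced mode, $\|WZ_r\|\lesssim N^{1-\alpha}$.

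For (c), let $\xi=e_r-i\nabla/N$ and let $P$ project onto $|\xi-e_r|\le1/4$. The potential and vorticity forms of Eq.~(\ref{eq:Z}) are
\begin{align*}
(\mu/M+|\xi|^{2\alpha}-i\Omega)p_r-iP\,B\cdot\xi q_r&=F,\\
(\mu^\omega/M+\nu|\xi|^{2\alpha}-i\Omega)|\xi|^2q_r-iP\big[B\cdot\xi|\xi|^2p_r+N^{-2}(\nabla^2B)\cdot\xi p_r\big]&=0 .
\end{align*}
Substitute $P(q_r^0,p_r^0)$ for the unknowns. Any symbol $s$ that is Lipschitz on the band satisfies $\|[s(\xi)P-s(e_r)]g\|\lesssim\|\nabla g\|/N$. Also $\|\nabla(q_r^0,p_r^0)\|\lesssim m\|B\|$ and $\|B\|_\infty\lesssim m$. We may therefore replace $\xi$ by $e_r$, and $P(q_r^0,p_r^0)$ by $(q_r^0,p_r^0)$ under an overall projection $P$, at a cost $\lesssim(m^2/N)\|B\|$. The term with $\nabla^2B$ is smaller still. What remains holds identically, by the definition of $q_r^0$ and $p_r^0$. The bound on $\cL_r^{-1}$ now gives $\|(q_r,p_r)-P(q_r^0,p_r^0)\|\lesssim(m^2/N)\|B\|$, which implies (c).
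\end{proof}

We write the remainder and its dissipation as
\[
R=Y-Z=(v,\nabla^\perp\theta),\qquad D=\|\cD^{1/2}R\|^2,
\]
and use the dual norm $\|\cdot\|_*=\|\cD^{-1/2}\cdot\|$. The field $Z$ has no modes with $|k|<3N/4$. Thus $\theta$ and $\psi$ agree on those modes, and $\|B\|\le\|R\|\le D^{1/2}$.

\begin{lemma}\label{lem:R}
There are numbers $\delta_N\to0$ such that, as long as $\|R\|\le2R_0$,
\begin{equation}
\partial_tR+S\cB(R,R)+\cD R=-\big(0,\nabla^\perp\nabla\cdot\Gamma(\nabla\theta)\big)+Q,\qquad \|Q\|_*\le\delta_ND^{1/2}.
\label{eq:R}
\end{equation}
\end{lemma}

\begin{proof}
Put $R'=R-Y_B$. By Eqs.~(\ref{eq:Y}) and (\ref{eq:Z}), the left-hand side of Eq.~(\ref{eq:R}) is minus
\begin{equation}
2S\cB(R',Z)+S\cB(Z,Z)+\re\sum_re^{-i\Omega Mt}\big[2S(1-P_r)\cB(Y_B,Z_r)+\partial_tZ_r\big].
\label{eq:four}
\end{equation}
We estimate these four terms in turn. Fourier coefficients are bounded by the $L^1$ norm, and $\sum_k|k|^{4-2\alpha}$ converges for $\alpha>3$. Hence, for a tensor $T$ and a vector $V$,
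\begin{equation}
\|(\mathbb P\nabla\cdot T,0)\|_*\lesssim L^{2-\alpha}\|T\|_1,\qquad
\|(0,\nabla^\perp\nabla\cdot V)\|_*\lesssim\|V\|_1 .
\label{eq:dual}
\end{equation}

\emph{First term.} On the modes of $R'$ we have $\cD\ge c\max(m,|k|)^{2\alpha}$, because $L\ge m$. Thus $\|R'\|_\infty\lesssim m^{1-\alpha}D^{1/2}$. The part of $S\cB(R',Z)$ with $|k|>N/4$ has dual norm
\[
\lesssim SN^{1-\alpha}\|R'\|_\infty\|Z\|\lesssim Nm^{1-\alpha}D^{1/2}.
\]
The part with $|k|\le N/4$ involves only the modes of $R'$ with $|k|\ge N/2$, whose norm is $\lesssim N^{-\alpha}D^{1/2}$. The potentials of these modes and of $Z$ are smaller than their fields by a factor $\lesssim1/N$. By Eq.~(\ref{eq:dual}), this part contributes $\lesssim(L^{2-\alpha}+N^{-1})D^{1/2}$.

\emph{Second term.} We have $\cB(Z,Z)=\cB(Z-Y_L,Z+Y_L)$. By Lemma~\ref{lem:Z}(a) and Eq.~(\ref{eq:dual}), the velocity component contributes $\lesssim NL^{2-\alpha}\|B\|$. The magnetic component is $\nabla^\perp\nabla\cdot(Su_Z\psi_Z)$, where $u_Z$ and $\psi_Z$ are the velocity and the potential of $Z$. By Lemma~\ref{lem:Z}(c), $Su_Z\psi_Z$ differs in $L^1$ by $\lesssim(m^2/N)\|B\|$ from
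\[
V^0=\Big(\re\sum_ri\,e_r^\perp q_r^0e^{i\vartheta_r}\Big)\Big(\re\sum_rp_r^0e^{i\vartheta_r}\Big),\qquad e_r^\perp=\hat z\times e_r .
\]
Since $\beta_r=-e_r^\perp\cdot\nabla A$, the terms of $V^0$ in which the phases cancel add up to
\[
-\frac{F^2\re\gamma_u}{2}\sum_r\frac{\beta_re_r^\perp}{|\gamma_\psi\gamma_u+\beta_r^2|^2}=\Gamma(\nabla A)+o(1)|B| .
\]
The function $\Gamma$ is Lipschitz, so $\|\Gamma(\nabla A)-\Gamma(\nabla\theta)\|\lesssim m^{-\alpha}D^{1/2}$. This yields the explicit term in Eq.~(\ref{eq:R}). Up to a time-dependent phase, every other term of $V^0$ has the form $g(B)e^{in\cdot x}$, with $|n|\ge\sqrt2N$, $g$ Lipschitz, and $g(0)=0$. Its modes with $|k|\le N$ have norm $\lesssim\|\nabla g(B)\|/N\lesssim(m/N)\|B\|$. Its other modes contribute $\lesssim N^{2-\alpha}\|B\|$ to the dual norm.

\emph{Third term.} This involves only the modes of $Z_r$ within a distance $m$ of the edge of the band. By Lemma~\ref{lem:Z}(b), its norm is $\lesssim Mm\exp(-cN/m^2)\|B\|$.

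\emph{Fourth term.} Lemma~\ref{lem:Z}(a) gives $\|\partial_tZ_r\|_*\lesssim\|\partial_tB\|_\infty/S$. From Eq.~(\ref{eq:Y}),
\[
\|\partial_tB\|_\infty\lesssim Sm^3\|u\|\|b\|+m^{\alpha+1}D^{1/2}.
\]
Here $\|b\|\lesssim1$ and $\|u\|\le\|v\|+\|Z-Y_L\|\lesssim(L^{-\alpha}+N^{1-\alpha})D^{1/2}$.

Since $\|B\|\le D^{1/2}$ and the quantities (\ref{eq:small}) tend to zero, all the errors are $o(1)D^{1/2}$.
\end{proof}

\section{Results}
\label{sec:results}

Section~\ref{sec:flux} establishes the inverse flux and the third-order law for generic solutions. Section~\ref{sec:wave} treats conventional viscosity and diffusivity. Section~\ref{sec:spec} turns to spectral exponents.

\subsection{Fluxes and two-point statistics}
\label{sec:flux}

\begin{theorem}\label{thm:main}
Consider Eqs.~(\ref{eq:mhd}) and (\ref{eq:family}) with $\alpha>3$, $f^\omega=0$, and $\lambda<(2^\alpha-1)/2$. For all sufficiently large $N$ the following holds.

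(i) If $\lambda<1+\mu$, every solution satisfies $\|Y-Y_L\|\to0$ as $t\to\infty$.

(ii) If $\lambda>1+\mu$, there is an open, dense set $\mathcal O$ of finite-energy initial data. Solutions that start outside $\mathcal O$ satisfy $\|Y-Y_L\|\to0$. Solutions that start in $\mathcal O$ have $\epsilon>0$ and
\begin{align}
&\frac{\epsilon}{1+C(K^{-2}+X^{-1})}\le\Pi(K)\le\epsilon, && 1\le K<N,\label{eq:m1}\\
&0\le\Pi(K')-\Pi(K)\le CK^{-2}\,\Pi(K), && 1\le K\le K'\le N/2,\label{eq:m2}\\
&\Big|\frac{S_3(l)}{2l}-\Pi(N/2)\Big|\le C\big[l^2+(Nl)^{-3/2}\big]\epsilon, && l>0,\label{eq:m3}\\
&\sum_{|k|\le N/2}|k|^{2\alpha}\overline{|\hat b_k|^2}\le C\sum_{|k|=1}\overline{|\hat b_k|^2}.\label{eq:m4}
\end{align}
The constant $C$ depends only on $\alpha$, $\lambda$, and $\mu$.
\end{theorem}

For example, if $\alpha=4$ and $\mu=0$, the window in (ii) is $1<\lambda<15/2$. For steady forcing $X=1$ at every Prandtl number, and the flux has a plateau at a finite fraction of $\epsilon$. For $|\Omega|\ge1$ we have $X\ge|\Omega|/\sqrt2$. Thus, if we let $N\to\infty$ and then $\Omega\to\infty$, with $\lambda$ fixed and $\nu\ge\Omega^2$, the cascade becomes complete:
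\[
\Pi(K)\simeq\epsilon\quad(1\ll K<N),\qquad S_3(l)\simeq2\epsilon l\quad(N^{-1}\ll l\ll1).
\]

\begin{proof}
In this proof $c$, $c_n$, $e_0$, and $C$ are positive and depend only on $\alpha,\lambda,\mu$, except in Step~5.

\emph{Step 1: balances and an absorbing ball.}
Let $\cA=\|\theta\|^2$, $\cE=\|R\|^2$, and $\kappa=|k|^2$. Either $\kappa=1$ or $\kappa\ge2$. We have $D=D_v+\sum\kappa(\mu+\kappa^\alpha)|\hat\theta_k|^2$, with $D_v\ge L^{2\alpha}\|v\|^2$. The term $\cB(R,R)$ conserves both $\cA$ and $\cE$, so Lemma~\ref{lem:R} gives
\begin{align}
\tfrac12\dot\cA&=-\textstyle\sum(\mu+\kappa^\alpha)|\hat\theta_k|^2+\langle\Gamma\cdot\nabla\theta\rangle+O(\delta_ND),\label{eq:A}\\
\tfrac12\dot\cE&=-D-\langle\Gamma\cdot\nabla\nabla^2\theta\rangle+O(\delta_ND),\label{eq:E}
\end{align}
where each error is at most $\delta_ND$ in modulus. By Eq.~(\ref{eq:w}), $\|\Gamma\|^2\le2\lambda^2\beta_*^2$. Also $\|\nabla\nabla^2\theta\|^2\le D$. For $\delta_N\le1/4$ we obtain
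\begin{equation}
\dot\cE+D\le2\|\Gamma\|^2\le4\lambda^2\beta_*^2 .
\label{eq:abs}
\end{equation}
Since $D\ge\cE$ and $R_0>2\lambda\beta_*$, a solution that enters the ball $\|R\|<R_0$ stays in it, and $\overline D\le4\lambda^2\beta_*^2$.

Every solution enters this ball. Indeed, $\|(-\nabla^2)^{-\alpha/2}f\|=F$, so Eq.~(\ref{eq:flux}) gives $\epsilon\le F\epsilon^{1/2}$ and $\overline{\|b\|^2}\le\epsilon\le F^2$. The energy is injected at the rate $N^2\epsilon$, so $L^{2\alpha}\overline{\|u\|^2}\le N^2F^2$. Hence $\overline{\|Y\|^2}\le2F^2$, and $\|Y(t_0)\|<2F$ at some time $t_0$. By Lemma~\ref{lem:Z}(a), $\|R(t_0)\|<R_0$. From now on $t\ge t_0$.

Suppose that $\lambda<1+\mu$. Then $\mu+\kappa^\alpha-\lambda\kappa\ge c\kappa$ on all shells. Since $0\le w\le1$, Eqs.~(\ref{eq:A}) and (\ref{eq:abs}) give $\dot\cA\le-2c\|\nabla\theta\|^2+2\delta_ND$ and $\dot\cE\le-D+2\lambda^2\|\nabla\theta\|^2$. Thus $\cA+c\lambda^{-2}\cE$ decays exponentially. Together with Lemma~\ref{lem:Z}(a), this proves (i).

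\emph{Step 2: an invariant cone.}
Now let $\lambda>1+\mu$. Define
\[
G=\tfrac32\cA-\cE=\textstyle\sum(\tfrac32-\kappa)|\hat\theta_k|^2-\|v\|^2 .
\]
Only the first shell contributes positively, so
\begin{equation}
2G\le\textstyle\sum_{|k|=1}|\hat\psi_k|^2\le\cE\le D.
\label{eq:G1}
\end{equation}
Let $H=(\tfrac32+\nabla^2)\nabla\theta$, which satisfies $\|H\|^2\le D$. Equations (\ref{eq:A}) and (\ref{eq:E}) give
\begin{equation}
\tfrac12\dot G=D_v+\textstyle\sum(\kappa-\tfrac32)(\mu+\kappa^\alpha)|\hat\theta_k|^2+\langle\Gamma\cdot H\rangle+O(\delta_ND).
\label{eq:Gdot}
\end{equation}
We bound $\langle\Gamma\cdot H\rangle$ in two ways.

At any amplitude, $0\le w\le1$ implies $|\Gamma-\tfrac\lambda2\nabla\theta|\le\tfrac\lambda2|\nabla\theta|$. Therefore
\[
\langle\Gamma\cdot H\rangle\ge\tfrac\lambda2\big[\langle\nabla\theta\cdot H\rangle-\|H\|^2-\tfrac14\|\nabla\theta\|^2\big]
=-\tfrac\lambda2\textstyle\sum\kappa(\kappa-1)^2|\hat\theta_k|^2 .
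\]
Choose $\rho'$ with $1<\rho'<2^\alpha-2\lambda$, and put $\rho=\mu+\rho'$. In the resulting lower bound for $\tfrac12\dot G+\rho G$, the coefficient of $|\hat\theta_k|^2$ is
\[
(\kappa-\tfrac32)(\kappa^\alpha-\rho')-\tfrac\lambda2\kappa(\kappa-1)^2 .
\]
At $\kappa=1$ this is $(\rho'-1)/2>0$. For $\kappa\ge2$ we have $(\kappa-1)^2\le\kappa(\kappa-\tfrac32)$, so it is at least
\[
(\kappa-\tfrac32)\big(\kappa^\alpha-\rho'-\tfrac\lambda2\kappa^2\big)\ge(\kappa-\tfrac32)\,\kappa^\alpha\big[1-2^{-\alpha}(\rho'+2\lambda)\big].
\]
The velocity contributes $D_v-\rho\|v\|^2\ge D_v/2$. Hence, for large $N$,
\begin{equation}
\tfrac12\dot G+\rho G\ge c_1D .
\label{eq:cone}
\end{equation}

At small amplitude we use the lower bound in Eq.~(\ref{eq:w}), which gives $1-w\le\min(1,2\beta^2/\beta_*^2)\le\sqrt2|\beta|/\beta_*$. By Ladyzhenskaya's inequality,
\[
\|\Gamma-\lambda\nabla\theta\|\le C\|\nabla\theta\|_4^2/\beta_*\le C(\cE D)^{1/2}/\beta_* .
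\]
If $\Gamma$ is replaced by $\lambda\nabla\theta$ in Eq.~(\ref{eq:Gdot}), the coefficient of $|\hat\theta_k|^2$ becomes $(\kappa-\tfrac32)(\mu+\kappa^\alpha-\lambda\kappa)$. This is at least $c\kappa^{\alpha+1}$ on every shell, because $1+\mu<\lambda<2^{\alpha-1}$. The replacement costs at most $C\cE^{1/2}D/\beta_*$. Thus there is an $e_0$ such that
\begin{equation}
\dot G\ge c_2D\qquad\text{whenever }\cE\le e_0\beta_*^2 .
\label{eq:grow}
\end{equation}

\emph{Step 3: the dichotomy.}
Let $\mathcal O$ be the set of data for which $\|R\|<R_0$ and $G>0$ at some time. It is open, because solutions depend continuously on their data.

Outside $\mathcal O$ we have $G\le0$ for all $t\ge t_0$. Equation (\ref{eq:cone}) then gives $\dot G\ge2c_1D$, so $\int\cE\,dt\le\int D\,dt<\infty$. Since $\dot\cE$ is bounded above, $\cE\to0$, and therefore $\|Y-Y_L\|\to0$.

In $\mathcal O$, let $G_0=c_1e_0\beta_*^2/(2\rho)$ and suppose that $0<G\le G_0$. If $\cE\le e_0\beta_*^2$, Eqs.~(\ref{eq:grow}) and (\ref{eq:G1}) give $\dot G\ge2c_2G$. Otherwise $c_1D\ge2\rho G_0$, and Eq.~(\ref{eq:cone}) gives $\dot G\ge2\rho G$. In both cases
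\begin{equation}
\dot G\ge c_3G\qquad(0<G\le G_0).
\label{eq:exp}
\end{equation}
Thus $G$ reaches $G_0$ in finite time and never falls below it again.

\emph{Step 4: fluxes.}
By Eqs.~(\ref{eq:flux}) and (\ref{eq:G1}),
\begin{equation}
\Pi(K)\ge\Pi(1)\ge2(1+\mu)G_0=c_4\beta_*^2 .
\label{eq:low}
\end{equation}
For $K\le K'\le N/2$ we also have $\Pi(K')-\Pi(K)\le K^{-2}\overline D\le4\lambda^2\beta_*^2K^{-2}$. This proves Eq.~(\ref{eq:m2}). The left-hand side of Eq.~(\ref{eq:m4}) is at most $\overline D$, and the sum on its right is at least $2G_0$, which proves that equation too.

The difference $\epsilon-\Pi(N/2)$ is the mean dissipation of the potential $\psi_Z+\theta-\theta_{\le N/2}$. The dissipation of $\theta-\theta_{\le N/2}$ is at most $4D/N^2$. By Lemma~\ref{lem:Z}(c) and $w\le1$, that of $\psi_Z$ is
\[
\tfrac12\sum_r\|p_r^0\|^2+o(1)\le\frac{F^2}{1+\Omega^2}+o(1)=\frac{2\lambda\beta_*^2}{X}+o(1).
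\]
Hence $\epsilon-\Pi(K)\le\beta_*^2(4\lambda^2K^{-2}+3\lambda X^{-1})$ for $1\le K<N$ and large $N$. With Eq.~(\ref{eq:low}) this gives Eq.~(\ref{eq:m1}).

As in the derivation of Yaglom's law~\cite{yaglom}, advection contributes $\tfrac12\nabla_l\cdot\langle\delta u(\delta\psi)^2\rangle$ to the time derivative of the correlation function of $\psi$. We average this balance in time and integrate it over a disk of radius $l$, to get
\[
\frac{S_3(l)}{2l}=\sum_k(\mu+|k|^{2\alpha})\overline{|\hat\psi_k|^2}\,\chi(|k|l)-\epsilon\chi(Nl),\qquad \chi(s)=\frac{2J_1(s)}{s}.
\]
We use $|1-\chi(s)|\le s^2/8$ for $|k|\le N/2$, and $|\chi(s)|\le Cs^{-3/2}$ in the other terms. Since $\overline D\le C\epsilon$, Eq.~(\ref{eq:m3}) follows.

\emph{Step 5: density of $\mathcal O$.}
In the frame that moves with the forcing, Eq.~(\ref{eq:Y}) is an autonomous semilinear parabolic equation. Its time-one map $\Phi$ is smooth on the energy space, has a compact derivative, and fixes $Y_L$~\cite{henry}. The datum $Y_L+s(0,\nabla^\perp\cos x)$ has $G=s^2[\tfrac14+O(N^{1-\alpha})]$. By Eqs.~(\ref{eq:exp}) and (\ref{eq:G1}) and Lemma~\ref{lem:Z}(a), its solution obeys $\|Y-Y_L\|^2\ge c\min(G_0,s^2e^{c_3t})$. Letting $s\to0$, we see that $\Phi'(Y_L)$ has spectral radius greater than one. By the center-stable manifold theorem~\cite{hps}, all forward orbits that stay close enough to $Y_L$ lie on a $C^1$ manifold $\mathcal W$ of finite, positive codimension. The complement of $\mathcal O$ is therefore contained in $\bigcup_n\Phi^{-n}(\mathcal W)$.

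Along any solution, the adjoint linearized equation has, in reversed time, the form $\partial_tU+\cD U=g$, with $\|g\|\le C\|\nabla U\|_\infty\le C\|\cD^{1/2}U\|$. By backward uniqueness~\cite{bt}, a solution of such an equation that vanishes at one time vanishes identically. Hence the derivative of $\Phi^n$ has dense range everywhere, and $\Phi^n$ is transversal to $\mathcal W$. Each $\Phi^{-n}(\mathcal W)$ is thus a submanifold of positive codimension, and is nowhere dense. Baire's theorem shows that $\mathcal O$ is dense.
\end{proof}

\subsection{Conventional viscosity and diffusivity}
\label{sec:wave}

We return to the units of Eq.~(\ref{eq:mhd}). The next result needs neither hyperdissipation nor friction. Its forcing has the form used in run R2, apart from the drift.

\begin{theorem}\label{thm:wave}
Let $\alpha\ge1$, $N\ge2$, $0<\delta<1$, and $\mu^\omega=\mu^\psi=f^\omega=0$. There are $\nu$, $V$, and $f_0$ such that Eq.~(\ref{eq:mhd}), with $f^\psi=f_0\cos N(y-Vt)$, has a smooth traveling-wave solution with $\Pi(K)\ge(1-\delta)\epsilon>0$ for all $1\le K<N$.
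\end{theorem}

\begin{proof}
In the moving frame we seek $\psi=\sqrt\nu\,\Psi$, with $\Psi=p\cos Ny+\theta$ and $p$ a real number. Write $\cD_0=(-\nabla^2)^\alpha$ and take $f^\psi=\sqrt\nu\,p(\cD_0-V\partial_y)\cos Ny$, which has the stated form after a shift of $y$. Let $P_0$ denote the average over $y$. Because $\nabla^2\Psi\,\nabla\Psi$ differs from $[(\nabla^2+N^2)\theta]\nabla\Psi$ by a gradient, the steady equations are
\begin{align*}
u&=-\big(\cD_0-\tfrac V\nu\partial_y\big)^{-1}\mathbb P\big\{[(\nabla^2+N^2)\theta]\nabla\Psi+\nu^{-1}u\cdot\nabla u\big\},\\
(1-P_0)\theta&=-(\cD_0-V\partial_y)^{-1}(1-P_0)(u\cdot\nabla\Psi),\\
P_0\theta&=-\cD_0^{-1}P_0(u\cdot\nabla\Psi).
\end{align*}
We work in the Sobolev space $H^s$, $s=\max(4,\alpha)$, with $\theta$ and $u_y$ even in $x$ and $u_x$ odd. We write $P_0\theta=\sum_{n\ge1}\theta_n\cos nx$, fix $\theta_1=a>0$, and regard $p$ as an unknown.

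Let $V\to\infty$ with $V/\nu\to0$. On modes with $k_y\ne0$, the operator $(\cD_0-V\partial_y)^{-1}:H^{s-1}\to H^s$ has norm at most $\sup_k|k|/\max(|k|^2,V)\le V^{-1/2}$. The system therefore converges, in $C^1$ on bounded sets, to one in which $\theta=P_0\theta$ and
\[
u=-p\,\cD_0^{-1}\mathbb P\big\{[(\nabla^2+N^2)\theta]\nabla\cos Ny\big\}.
\]
In this limit $P_0u=0$ and
\[
u_y=p\sum_n\frac{Nn^2(N^2-n^2)}{(N^2+n^2)^{1+\alpha}}\,\theta_n\cos nx\,\sin Ny .
\]
The third equation reduces to
\[
(1-p^2g_n)\theta_n=0,\qquad g_n=\frac{N^2n^{2-2\alpha}(N^2-n^2)}{2(N^2+n^2)^{1+\alpha}} .
\]
The sequence $g_n$ is bounded, $g_1>0$, and $\sup_{n\ge2}g_n<g_1$. Thus $\theta=a\cos x$, $p=g_1^{-1/2}$ is a solution, and the derivative of the reduced system with respect to $(p,\theta_2,\theta_3,\dots)$ is diagonal and boundedly invertible. By the implicit function theorem, the full system has a nearby solution when $V$ and $\nu/V$ are large. It is smooth, by elliptic regularity. Equation (\ref{eq:flux}) gives
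\[
\Pi(1)/\epsilon\to a^2/(a^2+N^{2\alpha}/g_1).
\]
We choose $a$ so that this limit exceeds $1-\delta$, and recall that $\Pi(K)\ge\Pi(1)$.
\end{proof}

\subsection{Spectra}
\label{sec:spec}

Equation (\ref{eq:m4}) shows that a constant inverse flux need not be accompanied by a $k^{-1/3}$ range. We now ask the converse question: can the measured power laws carry such a flux? We allow any $\alpha\ge1$, any friction, and any forces at $|k|=N$.

Let $\zeta\ge0$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $q$ a power of two, let $g^{<q}$ be $g$ filtered by $\zeta(|k|/q)$, and let $g^q=g^{<q}-g^{<q/2}$. Put $[g]=(\overline{\langle|g|^3\rangle})^{1/3}$.

\begin{proposition}\label{prop:spec}
Let $s_u,s_b>-1$. Suppose that $[u]\le u_0$, $[b]\le b_0$, and
\begin{equation}
[u^q]\le u_0(q/N)^{(1+s_u)/2},\qquad [b^q]\le b_0(q/N)^{(1+s_b)/2}\qquad(1\le q\le N).
\label{eq:hyp}
\end{equation}
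Then, for every power of two $K<N/2$,
\begin{equation}
\Pi(K)\le C\,\frac{u_0b_0^2}{N}\Big(\frac KN\Big)^{\gamma}\ln\frac NK,\qquad
\gamma=\tfrac12\min(1+s_b,\;1+s_u+2s_b),
\label{eq:nogo}
\end{equation}
where $C$ depends only on $s_u$, $s_b$, and $\zeta$.
\end{proposition}

\begin{proof}
We multiply the equation for $\psi$ by $\psi^{<K}$, average, and compare with Eq.~(\ref{eq:flux}). This gives
\[
\Pi(K)\le\overline{\langle\psi\,u\cdot\nabla\psi^{<K}\rangle}
=\sum_{q\ge2K}\overline{\langle\psi^q\,u^{<4q}\cdot\nabla\psi^{<K}\rangle}.
\]
The equality holds because $\langle\psi^{<K}u\cdot\nabla\psi^{<K}\rangle=0$ and because $\psi^q\nabla\psi^{<K}$ has no modes beyond $3q$. Let $z_q=\min(1,q/N)$. The hypotheses, summation of geometric series, and Bernstein's inequality give
\[
[b^{<K}]\le Cb_0z_K^{(1+s_b)/2},\qquad [u^{<4q}]\le Cu_0z_q^{(1+s_u)/2},\qquad [\psi^q]\le Cb_0q^{-1}z_q^{(1+s_b)/2}.
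\]
By H\"older's inequality,
\[
\Pi(K)\le C\,\frac{u_0b_0^2}{N}\Big(\frac KN\Big)^{(1+s_b)/2}\Big\{1+\sum_{K<q\le N}(q/N)^{(s_u+s_b)/2}\Big\}.
\]
The sum has $O(\ln(N/K))$ terms, each at most $\max\{1,(K/N)^{(s_u+s_b)/2}\}$.
\end{proof}

If the band-passed fields have bounded flatness, as the nearly Gaussian increments of Ref.~\cite{bp} suggest, Eq.~(\ref{eq:hyp}) follows from $E^u(k)\lesssim k^{s_u}$ and $E^b(k)\lesssim k^{s_b}$. The scale $u_0b_0^2/N$ is the Kolmogorov estimate of $\epsilon$. A flux of this size can persist as $K/N\to0$ only if
\begin{equation}
s_u+2s_b\le-1 .
\label{eq:crit}
\end{equation}
The dimensional prediction $s_u=s_b=-1/3$ is exactly marginal. The measured pairs violate Eq.~(\ref{eq:crit}). Run R1 has $(s_u,s_b)=(0,-1/3)$ and $\gamma=1/6$. Run R2 and Ref.~\cite{biskamp} have $(1/3,-1/3)$ and $\gamma=1/3$. Reference~\cite{celani} has $(1/3,0)$ and $\gamma=1/2$.

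\section{Conclusions}
\label{sec:concl}

We have derived, from the 2D MHD equations, a constant inverse flux of $\langle\psi^2\rangle$ over a range of scales that can be made arbitrarily wide. The flux appears at the sharp threshold $\lambda=1+\mu$, it is reached from generic initial data, and it can account for almost all of the injection. The constant flux and the third-order law are conclusions of Theorem~\ref{thm:main}. In the phenomenology used in Refs.~\cite{biskamp,bp} the flux is an assumption, and in Refs.~\cite{bczpw,dudley,llw} the analogous laws are conditional.

The mechanism is the negative eddy diffusivity of Refs.~\cite{pouquet,welter}. The closest earlier analysis is that of Boffetta, Celani, and Prandi~\cite{bcp}, who obtain a large-scale instability of a sheared magnetic field by a multiple-scale expansion. Our contribution is control that is nonlinear, global in time, and uniform in $N$, together with the observation that a drifting force makes the transfer complete. The function $G$ is a combination of invariants of the kind used for 2D fluids in Refs.~\cite{fjortoft,marchioro}, and Eq.~(\ref{eq:cone}) is a cone condition of the kind used for inertial manifolds~\cite{mps}. The waves of Theorem~\ref{thm:wave} are relatives of the secondary states of Kolmogorov flow~\cite{yudovich}. Proposition~\ref{prop:spec} applies the flux estimates of Refs.~\cite{eyink,ccfs,aluie} to the magnetic potential; a related obstruction for surface quasi-geostrophic flow is given in Ref.~\cite{llw}.

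Banerjee and Pandit~\cite{bp} observe that their exponents change with the friction and the dissipation. Proposition~\ref{prop:spec} shows that neither of their pairs of exponents can describe, by itself, an asymptotic range with a Kolmogorov-sized flux and bounded flatness. For such a flux to survive as the range widens, the exponents must change, or the spectra must rise above the power laws at small $k$, as they do in a condensate. Because $\gamma$ is small, this does not conflict with fits over a decade or two.

Our results have definite limits. Theorem~\ref{thm:main} requires $\alpha>3$, a positive $\mu^\omega$, and a bounded window of $\lambda$, so it does not cover the parameters of runs R1 and R2. In its regime the box-scale Lundquist number grows like $N^{2\alpha-1}$, but the magnetic Reynolds number of the forced flow $u_Z$ is only $O(N^{1-\alpha})$. Theorem~\ref{thm:wave} is an existence result at large Prandtl number and a tuned amplitude, and we do not claim that its solutions are stable. A proof of the cascade in strong turbulence, and the values of its spectral exponents, remain open.

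\end{document}
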